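\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Top}{Top}

\begin{document}

\title{A Torelli theorem for regular dicritical foliations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the germs of holomorphic foliations of the plane that become regular after finitely many blow-ups. Apart from one topological type, such a foliation is determined by its transversal structure and by the integrals of holomorphic $1$-forms along its vanishing asymptotic cycles. These periods compute the moduli of Mattei. We deduce the moduli space of the topological class of every absolutely dicritical foliation, which was known for the cusp type.
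\end{abstract}
\maketitle

A germ of singular foliation of $(\C^2,0)$ can usually be deformed without changing its transversal structure. Mattei \cite{Mattei} showed that its equisingular unfoldings depend on finitely many parameters, but his construction does not say what these parameters measure. Genzmer \cite{Genzmer} studied the foliations topologically equivalent to the levels of $\frac{y^2+x^3}{xy}$, called of \emph{cusp type}, which have one such parameter. He proved that their moduli space is the quotient of $\C\{z\}$ by the action $\epsilon\cdot f=\epsilon^2f(\epsilon z)$ of $\C^*$. He also suggested that the modulus of Mattei should be an integral along a vanishing asymptotic cycle. In this article we confirm this suggestion for any number of blow-ups and in the presence of arbitrary tangencies, and we use it to extend his classification.

\bigskip

We call a germ of singular foliation $\F$ \emph{regular dicritical} if there is a composition of blow-ups $E:(X,D)\to(\C^2,0)$ such that $E^*\F$ is regular. It is \emph{absolutely dicritical} if moreover $E^*\F$ is transverse to all the components $D_1,\dots,D_n$ of $D$. The cusp type is the absolutely dicritical case with $n=2$. A point of $D$ is \emph{special} if it is a corner of $D$ or a point where $E^*\F$ is tangent to $D$, and \emph{ordinary} otherwise. We denote by $S$ the set of special points and put $S_i=S\cap D_i$, $s=\#S$, $s_i=\#S_i$. We leave aside the radial foliation, which is the only one with $s=0$.

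The \emph{type} of $\F$ consists of the dual tree $\Gamma$ of $D$, weighted by the self-intersections, and of the list of special points, with the order of contact between the leaf and each component through them. We call \emph{exceptional} the type with one blow-up and exactly two special points, both simple tangencies. The \emph{transversal structure} $\Sigma(\F)$ is the weighted curve $D$ together with the rings $R_p\subset\OO_{D,p}$, $p\in S$, of restrictions to $D$ of local holomorphic first integrals. For an absolutely dicritical foliation, $R_p$ carries the same information as the germ $\sigma_p$ which sends one branch of $D$ at $p$ to the other along the leaves.

A leaf passing near a special point $p$ meets $D$ several times. A path in this leaf between two points of $D$ is mapped by $E$ to a loop based at the origin, a \emph{vanishing asymptotic cycle} \cite{Teyssier,Genzmer}. Let $\eta$ be a holomorphic $1$-form on $(\C^2,0)$ and let $G$ be a primitive of $E^*\eta$ along the leaves near $p$. The integrals of $\eta$ along these cycles are differences of values of $G|_D$, and knowing them amounts to knowing the class of $G|_D$ in $Q_p=\OO_{D,p}/R_p$. This class depends only on $d\eta$; we denote it by $\Per_p(d\eta)$. As $\eta$ varies, the \emph{periods} $\Per(d\eta)=(\Per_p(d\eta))_{p\in S}$ fill a vector space
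\[
W(\F)\subset Q=\bigoplus_{p\in S}Q_p .
\]
Notice that $Q$ depends only on $\Sigma(\F)$. Our main result is the following.

\begin{thm}\label{thm:torelli}
Let $\F$ be a regular dicritical foliation. Its topological class $\Top(\F)$ consists of the regular dicritical foliations of the same type. If this type is not exceptional and $\F'\in\Top(\F)$, then an isomorphism $\Sigma(\F)\to\Sigma(\F')$ is induced by an analytic conjugacy if and only if it sends $W(\F)$ onto $W(\F')$.
\end{thm}

The exception cannot be removed: for that type the map $\F\mapsto W(\F)$ is exactly two-to-one (Proposition \ref{prop:exception}). For every type, the space of infinitesimal unfoldings of Mattei is the cokernel of the period map (Corollary \ref{cor:H1}), and finitely many Taylor coefficients of the periods carry all the information (Proposition \ref{prop:gaps}).

The proof goes through the classification of the pairs $(\F,\Omega)$, where $\Omega$ is an \emph{area form}, that is, a germ of holomorphic $2$-form which does not vanish at the origin. Let $a_i-1$ be the order of $E^*\Omega$ along $D_i$. The classes $\Per_p(\Omega)$ are represented by series whose orders $m_p$ depend only on the type, see (\ref{eq:m}). We write $Q^\times$ for the set of all elements of $Q$ with exactly these orders. A \emph{$\Sigma$-foliation} is a foliation with an identification $\Sigma(\F)\simeq\Sigma$, and a conjugacy of $\Sigma$-foliations is \emph{strict} if it induces the identity of $\Sigma$.

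\begin{thm}\label{thm:area}
Let $\Sigma$ be any transversal structure and $P$ any element of $Q^\times$. Up to strict conjugacy of pairs, there are exactly $\prod_i a_i^{s_i-1}$ pairs $(\F,\Omega)$, made of a $\Sigma$-foliation and an area form, such that $\Per(\Omega)=P$.
\end{thm}

Thus the period of one area form can be prescribed freely, and it determines the foliation up to a finite ambiguity. From this we get the extension of the theorem of \cite{Genzmer} to all trees. A foliation is \emph{numbered} if its weighted dual tree is identified with $\Gamma$. We denote by $\delta$ the number of moduli of Mattei, which is given by (\ref{eq:delta}).

\begin{thm}\label{thm:moduli}
Let $\F$ be absolutely dicritical, with a tree $\Gamma$ of $n\geq2$ vertices. The analytic classes of numbered foliations in $\Top(\F)$ are in bijection with
\[
\Big(\mathcal{C}_\Gamma\times(\C^*)^{n-2}\times\C^{\delta-n+1}\times\C\{z\}^{n-1}\Big)\Big/\,\C^*,
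\]
where $\mathcal{C}_\Gamma\subset\C^{n-2}$ is the configuration space (\ref{eq:conf}) and $\C^*$ acts by the linear diagonal action (\ref{eq:action}). The moduli space $\Top(\F)/\!\sim$ is the quotient of this set by the finite group $\mathrm{Aut}(\Gamma)$, acting by renumbering.
\end{thm}

For $n=2$ we have $\delta=1$, and we recover $\C\{z\}/\C^*$.

\bigskip

Absolutely dicritical foliations exist for every $E$ by Cano and Corral \cite{CC}, and Truong \cite{Truong} proved their finite determinacy when the $\sigma_p$ are fixed. The foliations that are regular after \emph{one} blow-up were classified by Ortiz-Bobadilla, Rosales-Gonz\'alez and Voronin \cite{ORV} in the generic case and by Calsamiglia and Genzmer \cite{CG} in general. There the invariants that complete the holonomy are coefficients of formal normal forms, and \cite{CG} interprets some of them as tangency divisors with radial foliations. The topological part of Theorem \ref{thm:torelli} is in the line of \cite{CLS,Klughertz} and is included for completeness. The local classification of a function and a volume form by periods goes back to Vey \cite{Vey} and Fran\c{c}oise \cite{Francoise}, and Kourliouros \cite{Kourliouros} treated the case with a boundary; Lemma \ref{lem:moser} is a statement of this kind. Foliations whose reduction has invariant components are not considered here.

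\section{Topological classification.}

Let $\F$ be regular dicritical. By the index theorem \cite{CS}, no $D_i$ is invariant. Since blowing up a regular point creates an invariant curve, $E$ is obtained by blowing up singular points until none is left. Hence $E$ is unique and analytic conjugacies lift to $X$.

\subsection{Local models.}\label{sec:models}

At a corner, the leaf is transverse to at least one of the two branches. Therefore $R_p=\C\{t\}$, where $t\in\OO_{D,p}$ is of one of the following kinds.
\begin{itemize}
\item The point $p=D_i\cap D_j$ is a corner, $t$ is a coordinate on $(D_i,p)$, and $t=z^k$ on $(D_j,p)$ for some coordinate $z$, with $k\ge1$.
\item The point $p\in D_j$ is a smooth point of $D$ and $t=z^k$, with $k\geq2$.
\end{itemize}
By an arbitrary \emph{transversal structure} we mean a nodal tree $D$ of projective lines, weighted like the divisor of some sequence of blow-ups, with such rings at the points of a non-empty finite set $S$ containing the corners. Given $\Sigma$, we fix $t$ and $z=z_p$ at each $p\in S$.

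For a $\Sigma$-foliation, $t$ extends uniquely to a first integral on $(X,p)$. Let $u$ be any function on $(X,p)$ equal to $z$ on $D_j$ and, at a corner, to $0$ on $D_i$. Then $(u,t)$ is a system of coordinates, which we call \emph{adapted}. Setting $v=t-u^k$, we have
\[
E^*\F:\ dt=0,\qquad D_j=\{v=0\},\qquad\text{and, at a corner, } D_i=\{u=0\}.
\]
Let $N_l^*$ be the conormal bundle of $D_l$. The covectors $\nn_{j,p}=dv(p)\in N^*_j$ and, at a corner, $\nn_{i,p}=du(p)\in N_i^*$ do not depend on the choice of $u$. Indeed, at a corner $u$ is determined modulo $uv$, and at a smooth point $dv(p)=dt(p)$. We call them the \emph{frames} of $\F$. They are preserved by every local conjugacy which is the identity on $D$.

We put $r_{i,p}=1$ and $r_{j,p}=k$ at a corner, and $r_{j,p}=k-1$ at a smooth point. Then $r_l=\sum_{p\in S_l}r_{l,p}\geq1$ is the number of corners of $D_l$ plus the number $\tau_l$ of tangencies of $E^*\F$ with $D_l$, counted with multiplicity.

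\subsection{Numerical data.}\label{sec:num}

We write $D_i^2=-e_i$ and $K=\sum(a_i-1)D_i$. The adjunction formula reads
\begin{equation}\label{eq:adj}
a_ie_i-2=\sum_{j\ \text{adjacent to}\ i}(a_j-1).
\end{equation}
The total transforms $\E_1,\dots,\E_n$ of the curves created by the successive blow-ups form a basis of the group of cycles $Z=\sum Z_iD_i$, with $\E_c\cdot\E_c=-1$, $\E_c\cdot\E_{c'}=0$ for $c\neq c'$, and $K=\sum\E_c$. For $Y=\sum y_c\E_c$ put $\chi(Y)=-\frac12Y\cdot(Y+K)=\frac12\sum y_c(y_c+1)$. If $Y$ is effective and non-zero, its first non-zero $y_c$ is positive. Thus
\begin{equation}\label{eq:chi}
\chi(Y)\geq1\ \text{ for }Y>0,\qquad \chi(Y+D_i)=\chi(Y)+1-Y\cdot D_i .
\end{equation}

All sheaves are considered on the germ $(X,D)$. Since $H^1(\OO)=0$, a line bundle is determined by its degrees on the $D_i$. If these degrees are non-negative, the bundle is $\OO(C)$ for a union $C$ of discs transverse to $D$, and the sequence $0\to\OO\to\OO(C)\to\OO_C(C)\to0$ shows that its $H^1$ vanishes.

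For any foliation of $X$ that does not leave $D_i$ invariant, the tangent and normal bundles have degrees $-e_i-\tau_i$ and $2+\tau_i$ on $D_i$ \cite[Chapter 2]{Brunella}. Let $\Theta$ be the sheaf of vector fields tangent to both $E^*\F$ and $D$, so that $H^1(\Theta)$ is the space of infinitesimal equisingular unfoldings \cite{Mattei}. These vector fields vanish on $D$. Hence
\begin{equation}\label{eq:theta}
\Theta=T_{E^*\F}(-D),\qquad \deg\Theta|_{D_i}=-r_i .
\end{equation}

\subsection{The topological class.}

\begin{prop}\label{prop:top}
A germ of foliation $\F'$ is topologically equivalent to $\F$ if and only if it is regular dicritical of the same type.
\end{prop}

\begin{proof}
\textbf{Step 1 -} Suppose that the types agree. Adapted coordinates conjugate the two foliations near corresponding special points. Let $B_i$ be the complement in $D_i$ of small discs around the points of $S_i$, and extend the identification of these discs to an orientation preserving diffeomorphism $D_i\to D_i'$. Over $B_i$ and over its image, the leaves form smoothly trivial fibrations in discs. Over each boundary circle, the local conjugacy is a loop of orientation preserving germs of diffeomorphisms $\varphi$ of $(\mathbb{R}^2,0)$. The homotopy $\varphi(\epsilon\,\cdot)/\epsilon$ joins it to a loop in $\mathrm{GL}_2^+(\mathbb{R})$. The degrees of these loops add up to $\pm(e_i-e_i')=0$, so the loops extend over $B_i$. We obtain a topological conjugacy between neighborhoods of $D$ and $D'$, which descends to $(\C^2,0)$.

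\textbf{Step 2 -} Let $\phi$ be a homeomorphism sending $\F$ to $\F'$. The germ of leaf through each point of $D$ projects to a separatrix of $\F$, and by the Remmert--Stein theorem $\phi$ maps it to a separatrix of $\F'$. Any finite union of separatrices is equisingular to its image, branch by branch, because characteristic exponents and intersection numbers are topological invariants \cite[Chapter 5]{Wall}.

Choose two leaves through ordinary points of each $D_i$. The centers of $E$ are the infinitely near points shared by two of the chosen curves. Blowing up the points shared by two of their images gives $E':(X',D')\to(\C^2,0)$ with the same weighted tree. Now add finitely many other leaves to the chosen ones. Equisingularity shows that the leaves through distinct points of $D$ correspond to disjoint smooth invariant curves in $X'$, having the same intersection numbers with the components. Hence no $D_i'$ is invariant. Moreover, a smooth invariant curve having contact $k$ with $D_i'$ contributes at least $k-1$ to $\tau_i'$. Thus $\tau_i'\geq\tau_i$.

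Let $\ell_c$ and $\ell_c'$ be the degrees on $\E_c$ and $\E_c'$ of the normal bundles of $E^*\F$ and $E'^*\F'$. They are the orders of vanishing, along the curve created by the $c$-th blow-up, of the pull-back of a local defining $1$-form. As $\E_c$ is effective, $\ell_c'\geq\ell_c\geq2$, and $\ell_c'=\ell_c$ for all $c$ only if $\tau_i'=\tau_i$ for all $i$. The formula for the Milnor number under a blow-up \cite[Chapter 1]{Brunella} gives
\[
\mu(\F)=\sum_c(\ell_c^2-\ell_c-1),\qquad
\mu(\F')=\sum_c(\ell_c'^2-\ell_c'-1)+\sum_{q\in D'}\mu_q(E'^*\F').
\]
The Milnor number is a topological invariant \cite[Theorem A]{CLS}. Therefore $E'^*\F'$ is regular and $\tau_i'=\tau_i$. It has no tangencies other than those already found, so the types agree.
\end{proof}

\section{Periods.}

From now on $\Sigma$ is fixed, and forms on $(\C^2,0)$ are identified with their pull-backs to $X$.

\subsection{The local period map.}

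An element of $Q_p$ has a unique representative which is a series in $z$ with \emph{admissible} exponents. At a corner these are the positive integers, and the series is extended by $0$ on $D_i$. At a smooth point they are the positive integers not divisible by $k$.

Let $Z\geq0$ be a cycle. With the notation of \S\ref{sec:models}, put $b=a_j+Z_j$, and put $a=a_i+Z_i$ at a corner and $a=1$ at a smooth point. We define
\begin{equation}\label{eq:m}
m_p(Z)=a+kb,\qquad m_p=m_p(0).
\end{equation}
Let $Q_p(Z)\subset Q_p$ be the space of series of order at least $m_p(Z)$, and $Q(Z)=\bigoplus_pQ_p(Z)$. For $p\in S_l$, the admissible exponents in the interval $[m_p(Z),m_p(Z+D_l))$ are
\begin{equation}\label{eq:exponents}
m_p(Z)+\nu,\qquad 0\leq\nu<r_{l,p}.
\end{equation}
Let $\K(Z)$ be the sheaf of $2$-forms whose divisor is at least $K+Z$. It is isomorphic to $\OO(-Z)$, and $H^0(\K(0))$ is the space of holomorphic $2$-forms on $(\C^2,0)$.

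If $G$ is a leafwise primitive of $\eta$ near $p$, then $\eta=dG-H\,dt$ for some $H$, and $d\eta=dt\wedge dH$. Since $\eta$ restricts to zero on $D$, we have $dG=H\,dt$ on $D$. This allows us to define the period of any germ of $2$-form $\Xi$ on $(X,p)$: write $\Xi=dt\wedge dH$, and let $\Per_p(\Xi)$ be the class of a function $P\in\OO_{D,p}$ such that $dP=H\,dt$ on each branch. Adding a function of $t$ to $H$ does not change this class. The period is invariant under local conjugacies that are the identity on $D$.

\begin{lem}\label{lem:local}
Let $Z\geq0$ and let $\Omega$ be a generator of $\K(0)$.
\begin{enumerate}
\item With $Q(Z)$ seen as a sheaf supported on $S$, the following sequence is exact:
\[
0\longrightarrow\Theta(-Z)\xrightarrow{\ Y\mapsto d(i_Y\Omega)\ }\K(Z)\xrightarrow{\ \Per\ }Q(Z)\longrightarrow0 .
\]
\item Let $p\in S_l$, $\Xi\in\K(Z)_p$ and $h\leq r_{l,p}$. The coefficients of $z^{m_p(Z)+\nu}$ in $\Per_p(\Xi)$ vanish for $0\leq\nu<h$ if and only if the section of $\K(Z)|_{D_l}$ induced by $\Xi$ vanishes at $p$ to order at least $h$.
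\end{enumerate}
\end{lem}

\begin{proof}
Write $\Xi=u^{a-1}v^{b-1}g\,dt\wedge du$, with $g=\sum g_{\nu\nu'}u^\nu v^{\nu'}$, and put $m=m_p(Z)$. We take for $H$ the primitive in $u$, at fixed $t$, which vanishes for $u=0$. On $D_j$ we have $u=z$ and $t=z^k$, and Euler's integral gives
\begin{equation}\label{eq:beta}
P(z)=\sum_{\nu,\nu'\geq0}g_{\nu\nu'}\,\frac{B\left(\frac{a+\nu}{k},\,b+\nu'\right)}{m+\nu+k\nu'}\,z^{m+\nu+k\nu'},
\end{equation}
where $B$ is the Beta function. So $\Per_p(\Xi)\in Q_p(Z)$. For $\nu<k$ the coefficient of $z^{m+\nu}$ is a non-zero multiple of $g_{\nu0}$, which proves (2). As $1/B(\frac{a+\nu}k,b)$ is a polynomial in $\nu$, every convergent series of order at least $m$ comes from a convergent $g(u)$. Thus $\Per$ is onto.

At any point of $D$, let $t$ be a local submersive first integral. The formula $i_Y\Omega=-H\,dt$ identifies $\Theta(-Z)$ with the functions $H$ whose divisor is at least $K+Z+D$, and $d(i_Y\Omega)=dt\wedge dH$. This form belongs to $\K(Z)$ and has zero period. It vanishes only if $H$ is a function of $t$, which forces $H=0$. Conversely, let $\Xi=dt\wedge dH$ be a germ in $\K(Z)$, with zero period if the point is special. Then $H|_D$ is a function of $t$, so we may assume that $H|_D=0$. The foliation being generically transverse to $D$, the order of $H$ along each branch exceeds that of $\Xi$ by one. Hence the divisor of $H$ is at least $K+Z+D$.
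\end{proof}

In particular, for a holomorphic $2$-form $\Xi$ on $(\C^2,0)$,
\begin{equation}\label{eq:dicho}
\Per(\Xi)\in Q^\times\ \text{ if $\Xi$ is an area form},\qquad \Per(\Xi)\in Q(D)\ \text{ otherwise.}
\end{equation}
Taking cohomology for $Z=0$ and using $H^1(\OO)=0$, we obtain a first description of the moduli of Mattei.

\begin{cor}\label{cor:H1}
Each area form determines an isomorphism $Q(0)/W(\F)\simeq H^1(\Theta)$.
\end{cor}

\subsection{Local conjugacies.}

Let $\Omega$ be a local generator of $\K(0)$. If $w$ is a local equation of $D_i$, we can write $\Omega=w^{a_i-1}\gamma\wedge dw$ with $\gamma$ a $1$-form. The \emph{leading term}
\[
[\Omega]_i=\gamma|_{D_i}\otimes dw^{a_i}
\]
is a well defined section of $\Omega^1_{D_i}\otimes(N_i^*)^{a_i}$. It vanishes to order $a_j-1$ at each corner $D_i\cap D_j$ and nowhere else.

In the next two lemmas, $X$ and $X'$ are foliated surfaces inducing $\Sigma$ near some point of $D$, and $\Omega$, $\Omega'$ are local generators of their sheaves $\K(0)$. A \emph{local isomorphism} is a germ of biholomorphism $\phi:X\to X'$ which is the identity on $D$, conjugates the foliations and satisfies $\phi^*\Omega'=\Omega$.

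\begin{lem}\label{lem:moser}
If $p$ is special and $\Per_p(\Omega)=\Per_p(\Omega')$, there is a local isomorphism at $p$.
\end{lem}

\begin{proof}
We identify $X$ and $X'$ by adapted coordinates and use Moser's path method. By (\ref{eq:beta}) the two forms have the same coefficient $g_{00}$, so $\Omega_\epsilon=(1-\epsilon)\Omega+\epsilon\Omega'$ generates $\K(0)_p$ for all $\epsilon\in[0,1]$. By Lemma \ref{lem:local}, $\Omega-\Omega'=dt\wedge dH$, where the divisor of $H$ is at least $K+D$. The vector field $Y_\epsilon$ defined by $i_{Y_\epsilon}\Omega_\epsilon=-H\,dt$ is holomorphic, tangent to the leaves and zero on $D$. Its flow $\phi_\epsilon$ is therefore defined near $p$ up to time $1$, and $\frac{d}{d\epsilon}\phi_\epsilon^*\Omega_\epsilon=0$. We take $\phi=\phi_1$.
\end{proof}

\begin{lem}\label{lem:ordinary}
Near an ordinary point of $D_i$, let $\theta:N_i'^*\to N_i^*$ be an isomorphism of line bundles sending $[\Omega']_i$ to $[\Omega]_i$. Then $\theta$ is induced by a unique local isomorphism.
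\end{lem}

\begin{proof}
Let $t$ and $t'$ be the first integrals that extend a given coordinate of $D_i$. Write $\Omega=dt\wedge dH$ with $H|_{D_i}=0$. Then $H=w^{a_i}$, where $(w,t)$ is a system of coordinates. Define $w'$ in the same way. The local isomorphisms are the maps $t'=t$, $w'=\zeta w$, with $\zeta^{a_i}=1$. As $[\Omega]_i=a_i\,dt\otimes dw^{a_i}$, the hypothesis says that $\theta(dw')=\zeta\,dw$ for one such $\zeta$.
\end{proof}

\section{Foliations with an area form.}

We fix on each $D_i$ a line bundle $L_i$ of degree $e_i$, and a basis $\bb_{i,p}$ of its fiber at each $p\in S_i$. Given a $\Sigma$-foliation $\F$, choose isomorphisms $N_i^*\simeq L_i$ and write its frames as $\nn_{i,p}=\lambda_{i,p}\bb_{i,p}$. Each of these isomorphisms is unique up to a constant, so we get an invariant of strict conjugacy
\[
\lambda(\F)\in\T=\prod_{i=1}^n\big((\C^*)^{S_i}/\C^*\big).
\]
The incidence graph of the components and the special points is a tree. Hence restriction to the $S_i$ gives an isomorphism
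\begin{equation}\label{eq:torus}
(\C^*)^S/\C^*\simeq\T,
\end{equation}
and $\T$ is a torus of dimension $s-1$.

By (\ref{eq:adj}) we can fix a section $\beta_i$ of $\Omega^1_{D_i}\otimes L_i^{a_i}$ with divisor $\sum_{j\neq i}(a_j-1)(D_i\cap D_j)$. If $\Omega$ is an area form, then $[\Omega]_i=C_i\beta_i$ for some constant $C_i\neq0$. Let $c_p$ be the coefficient of $z_p^{m_p}$ in $\Per_p(\Omega)$. The first non-zero coefficient of $[\Omega]_i$ at $p$, in the coordinate $t$ or $z$ and the frame $\nn_{i,p}$, is $\pm g_{00}$. By (\ref{eq:beta}) this is a fixed multiple of $c_p$. So the equality of the first coefficients of $[\Omega]_i$ and $C_i\beta_i$ at $p$ reads
\begin{equation}\label{eq:relation}
c_p\,\lambda_{i,p}^{a_i}=C_i\,\kappa_{i,p}\qquad(p\in S_i),
\end{equation}
where the $\kappa_{i,p}\in\C^*$ depend on $\Sigma$ and on our choices, but not on $(\F,\Omega)$. We say that $\lambda\in\T$ and $P\in Q^\times$, with leading coefficients $c_p$, are \emph{compatible} if (\ref{eq:relation}) holds for some constants $C_i$.

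\begin{prop}\label{prop:pairs}
The map $(\F,\Omega)\mapsto(\lambda(\F),\Per(\Omega))$ is a bijection from the set of strict conjugacy classes of pairs onto the set of compatible couples $(\lambda,P)$.
\end{prop}

\begin{proof}
\textbf{Step 1 -} Suppose that $(\F,\Omega)$ and $(\F',\Omega')$ have the same image. Lemma \ref{lem:moser} gives a local isomorphism $\phi_p$ at each $p\in S$. Since $\lambda(\F)=\lambda(\F')$, there is for each $i$ a global isomorphism $\theta_i:N_i'^*\to N_i^*$ which preserves all the frames. It sends $[\Omega']_i$ to $C[\Omega]_i$ for some constant $C$, because these sections have the same divisor.

Near $p\in S_i$, the quotient of $\theta_i$ by the isomorphism $\phi_p^*$ of conormal bundles is a function whose $a_i$-th power is $C$. Its value at $p$ is $1$, since $\phi_p$ also preserves the frames. Thus $C=1$ and $\theta_i=\phi_p^*$ near $p$. By Lemma \ref{lem:ordinary}, $\theta_i$ is induced by a unique local isomorphism at each ordinary point of $D_i$. By uniqueness these germs agree with one another and with the $\phi_p$. They form an isomorphism $(X,D)\to(X',D)$, which descends to a strict conjugacy of the pairs.

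\textbf{Step 2 -} Let $(\lambda,P)$ be compatible, and choose numbers $\lambda_{i,p}$ and $C_i$ satisfying (\ref{eq:relation}). For $p\in S$, let $U_p$ be the local model of \S\ref{sec:models}. By Lemma \ref{lem:local} it carries a generator $\Omega_p$ of $\K(0)$ whose period is $P_p$.

For each $i$, let $V_i$ be the total space of $L_i^{-1}$ over $D_i\setminus S_i$, foliated by its fibers. A local frame $w$ of $L_i$ is a coordinate on the fibers of $V_i$. Writing $C_i\beta_i=\gamma\otimes w^{a_i}$, we put $\Omega_i=w^{a_i-1}\gamma\wedge dw$. This form does not depend on $w$, and its leading term is $C_i\beta_i$.

For $p\in S_i$, the sections $[\Omega_p]_i$ and $C_i\beta_i$ have the same order at $p$. By (\ref{eq:relation}), their first coefficients correspond under $\nn_{i,p}\mapsto\lambda_{i,p}\bb_{i,p}$. Taking an $a_i$-th root of a unit, we extend this map to an isomorphism, over a disc around $p$, from the conormal bundle of $D_i$ in $U_p$ to $L_i$, which sends $[\Omega_p]_i$ to $C_i\beta_i$. By Lemma \ref{lem:ordinary}, it is induced along the punctured disc by a unique isomorphism between $(U_p,\Omega_p)$ and $(V_i,\Omega_i)$. We glue the pieces by these isomorphisms along small annuli.

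The result is a germ of surface $(X,D)$ with a regular foliation inducing $\Sigma$ and a $2$-form of divisor $K$. The conormal bundle of $D_i$ is $L_i$, so $D_i^2=-e_i$. Successive contractions of $(-1)$-curves \cite{Grauert} therefore map $(X,D)$ to $(\C^2,0)$. The foliation and the form extend across the origin, and the form does not vanish there since it has no zero nearby. By construction the invariants of this pair are $\lambda$ and $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Given $P$, the relation (\ref{eq:relation}) prescribes the $a_i$-th power of the $i$-th component of $\lambda$, in a torus of dimension $s_i-1$. So exactly $\prod a_i^{s_i-1}$ elements of $\T$ are compatible with $P$.
\end{proof}

\section{Moduli of Mattei.}

\subsection{The normalized period.}

To pass from pairs to foliations we must single out one period in $W(\F)$. We do so by means of a complement of $W(\F)$ which does not depend on $\F$. Let $Z^*=\sum\rho_c\E_c$ be the cycle such that $Z^*\cdot D_i=-r_i$ for all $i$. The integer $\rho_c=-Z^*\cdot\E_c$ is the sum of the $r_i$ weighted by the multiplicities of the $D_i$ in $\E_c$. In particular $Z^*$ is effective. We put
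\begin{equation}\label{eq:delta}
\delta=\sum_{c=1}^n\frac{\rho_c(\rho_c-1)}2
\end{equation}
and we fix a point $p_0\in S$.

\begin{prop}\label{prop:gaps}
There is a set $\mathcal{G}$ of $\delta$ couples $(p,\nu)\in S\times\mathbb{N}$, depending only on the type and on $p_0$, with the following properties. The exponents $m_p+\nu$ are admissible, $(p_0,0)\notin\mathcal{G}$, and the span $V$ of the monomials $z_p^{m_p+\nu}$, $(p,\nu)\in\mathcal{G}$, satisfies
\[
Q(0)=W(\F)\oplus V
\]
for every $\Sigma$-foliation $\F$. Moreover $W(\F)\supset Q(Z^*)$ and $\dim H^1(\Theta)=\delta$.
\end{prop}

\begin{proof}
\textbf{Step 1 -} We go from $0$ to $Z^*$ by adding one component at a time, in the manner of Laufer's computation sequences \cite{Laufer}. Suppose that we have reached $Z\leq Z^*$, with $Z\neq Z^*$. If $Z\cdot D_i>0$ for some $i$, we choose such an $i$. Otherwise we choose any $i$ with $(Z^*-Z)\cdot D_i<0$; there is one because $(Z^*-Z)^2<0$. In both cases $d=-Z\cdot D_i$ satisfies $d-r_i=(Z^*-Z)\cdot D_i<0$. So $D_i$ lies in the support of $Z^*-Z$, and we pass to $Z+D_i\leq Z^*$.

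We claim that $d\geq-1$ at every step. This is clear in the second case. In the first case write $Z=A+Y$, where $A$ is the last earlier term such that $A\cdot D_j\leq0$ for all $j$. We check by induction that $\chi(Y)=1$. This holds when $Y$ is a single component. If it holds for $Y$, then $Y\cdot D_i\geq Z\cdot D_i\geq1$, while (\ref{eq:chi}) gives $1\leq\chi(Y+D_i)=2-Y\cdot D_i$. Hence $\chi(Y+D_i)=1$ and $d=-1$.

\textbf{Step 2 -} At a step $Z\to Z+D_i$ we thus have $0\leq d+1\leq r_i$. We choose integers $0\leq h_p\leq r_{i,p}$, for $p\in S_i$, whose sum is $d+1$. By (\ref{eq:exponents}), the monomials $z_p^{m_p(Z)+\nu}$, with $p\in S_i$ and $0\leq\nu<r_{i,p}$, form a basis of $Q(Z)/Q(Z+D_i)$. We call \emph{gaps} those with $\nu\geq h_p$, and we let $\mathcal{G}$ index the gaps of all the steps. At the first step, where $d=0$, we choose $D_i$ containing $p_0$ and $h_{p_0}=1$, so that $(p_0,0)\notin\mathcal{G}$. By (\ref{eq:chi}), the number of gaps is
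\[
\sum_{\text{steps}}\big(r_i-(d+1)\big)=-Z^*\cdot Z^*-\chi(Z^*)=\delta .
\]

\textbf{Step 3 -} For a term $Z$ of the sequence, let $W_Z=\Per H^0(\K(Z))$ and $V_Z=V\cap Q(Z)$. We prove by descending induction that
\[
H^1(\K(Z))=0\qquad\text{and}\qquad Q(Z)=W_Z\oplus V_Z .
\]
By (\ref{eq:theta}), the bundles $\K(Z^*)$ and $\Theta(-Z^*)$ have non-negative degrees, so their $H^1$ vanish. Lemma \ref{lem:local} then gives $W_{Z^*}=Q(Z^*)$, and $V_{Z^*}=0$.

Suppose that the claim holds for $Z+D_i$, and consider
\[
0\to\K(Z+D_i)\to\K(Z)\to\K(Z)|_{D_i}\to0 .
\]
The last bundle has degree $d\geq-1$. Hence $H^1(\K(Z))=0$, and every section of $\K(Z)|_{D_i}$ lifts to $H^0(\K(Z))$. These sections form a space of dimension $d+1$, and a non-zero one cannot vanish to order $h_p$ at every $p\in S_i$. By Lemma \ref{lem:local}(2), the coefficients of the period on the $d+1$ monomials of this step that are not gaps define an isomorphism $H^0(\K(Z)|_{D_i})\to\C^{d+1}$.

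Surjectivity gives $Q(Z)=W_Z+V_Z+Q(Z+D_i)=W_Z+V_Z$. By injectivity, a form in $H^0(\K(Z))$ whose period lies in $V_Z$ belongs to $H^0(\K(Z+D_i))$. Its period then lies in $W_{Z+D_i}\cap V_{Z+D_i}=0$. This completes the induction. The case $Z=0$ and Corollary \ref{cor:H1} give the proposition.
\end{proof}

It follows that $W(\F)$ contains a unique element $P_\F$ of $z_{p_0}^{m_{p_0}}+V$. We call it the \emph{normalized period} of $\F$. By (\ref{eq:dicho}) it is the period of an area form and it belongs to $Q^\times$. In particular $(p,0)\in\mathcal{G}$ for $p\neq p_0$. Its components are polynomials
\begin{equation}\label{eq:normalized}
P_{\F,p}=c_p\,z_p^{m_p}\Big(1+\sum_{\nu\geq1,\ (p,\nu)\in\mathcal{G}}\alpha_{p,\nu}\,z_p^\nu\Big),\qquad c_{p_0}=1 .
\end{equation}
The $\delta-s+1$ coefficients $\alpha(\F)=(\alpha_{p,\nu})$ are invariants of strict conjugacy. Together with $\lambda$, which by (\ref{eq:relation}) amounts to a choice of roots of the ratios of the $c_p$, they are global coordinates for the moduli of Mattei.

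\begin{thm}\label{thm:fiber}
For every transversal structure $\Sigma$, the map $\F\mapsto(\lambda(\F),\alpha(\F))$ is a bijection from the set of strict conjugacy classes of $\Sigma$-foliations onto $\T\times\C^{\delta-s+1}$.
\end{thm}

\begin{proof}
By (\ref{eq:torus}), for a given $\lambda$ the relation (\ref{eq:relation}) has a unique solution $(c_p)$ with $c_{p_0}=1$. So each $(\lambda,\alpha)$ determines a unique $P$ of the form (\ref{eq:normalized}) compatible with $\lambda$. Two foliations with the same $(\lambda,\alpha)$ thus carry area forms with the same period, and they are strictly conjugate by Proposition \ref{prop:pairs}. Conversely, that proposition provides a pair $(\F,\Omega)$ with invariants $(\lambda,P)$, and $P_\F=P$ by uniqueness of the normalized period.
\end{proof}

\subsection{The Torelli theorem.}

It remains to see that the whole space $W(\F)$ detects the roots of unity that a single period misses. We first show that periods detect orders of vanishing.

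\begin{lem}\label{lem:orders}
Let $Z\geq0$ satisfy $-Z\cdot D_i\leq r_i$ for all $i$. If the period of a holomorphic $2$-form $\Xi$ on $(\C^2,0)$ lies in $Q(Z)$, then $\Xi\in H^0(\K(Z))$.
\end{lem}

\begin{proof}
Let $Y$ be the largest cycle with $0\leq Y\leq Z$ and $\Xi\in H^0(\K(Y))$. If $Y\neq Z$, some $D_i$ in the support of $Z-Y$ satisfies $(Z-Y)\cdot D_i<0$. Then $\Xi$ induces a non-zero section of $\K(Y)|_{D_i}$, a bundle of degree $-Y\cdot D_i<r_i$. But $\Per(\Xi)\in Q(Y+D_i)$, so by Lemma \ref{lem:local}(2) this section has at least $\sum_pr_{i,p}=r_i$ zeros. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
The first assertion is Proposition \ref{prop:top}, and an analytic conjugacy clearly preserves the periods. We must prove that two $\Sigma$-foliations of non-exceptional type with $W(\F)=W(\F')$ are strictly conjugate.

\textbf{Step 1 -} Choose an area form $\Omega$ for $\F$ and a form $\Omega'$ with the same period for $\F'$. By (\ref{eq:dicho}), $\Omega'$ is an area form. Let $\phi_p$ be the local isomorphisms given by Lemma \ref{lem:moser}. For each $i$, choose a global isomorphism $\theta_i:N_i'^*\to N_i^*$, scaled so as to send $[\Omega']_i$ to $[\Omega]_i$. Near $p\in S_i$ we have $\phi_p^*=\zeta_{i,p}\theta_i$ on the conormal bundle, where $\zeta_{i,p}$ is a constant with $\zeta_{i,p}^{a_i}=1$. It is enough to prove that $\zeta_{i,p}$ does not depend on $p\in S_i$. Indeed $\zeta_{i,p}\theta_i$ then preserves all the frames, so $\lambda(\F)=\lambda(\F')$ and Proposition \ref{prop:pairs} applies.

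Let $Z$ be as in Lemma \ref{lem:orders} and let $f\in H^0(X,\OO(-Z))$. By hypothesis $\Per(f\Omega)=\Per(f'\Omega')$ for some function $f'$, and the lemma gives $f'\in H^0(X',\OO(-Z))$. Denote by $[f]_i$ the section induced by $f$ of
\[
\OO(-Z)|_{D_i}=(N_i^*)^{Z_i}\Big(-\sum_{j\neq i}Z_j\,(D_i\cap D_j)\Big),
\]
and define $[f']_i$ in the same way. The form $(f'\circ\phi_p-f)\Omega$ has zero period at $p$. By Lemma \ref{lem:local}(2), for every $p\in S_i$,
\begin{equation}\label{eq:key}
\zeta_{i,p}^{Z_i}\,\theta_i[f']_i-[f]_i\ \text{ vanishes at $p$ to order at least $r_{i,p}$}
\end{equation}
as a section of $\OO(-Z)|_{D_i}$.

\textbf{Step 2 -} Suppose that $n\geq2$. Let $Z^j$ be the cycle with $Z^j\cdot D_j=-1$ and $Z^j\cdot D_l=0$ for $l\neq j$. It is the exceptional part of the divisor of a reduced equation $f$ of the separatrix through an ordinary point of $D_j$. As $r_j\geq1$, Step 1 applies to $Z^j$ and $f$. For $i\neq j$ the section $[f]_i$ has no zero, so $\theta_i[f']_i$ is a constant multiple of it. Then (\ref{eq:key}) shows that $\zeta_{i,p}^{Z^j_i}$ does not depend on $p\in S_i$.

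It remains to check that, for fixed $i$, the integers $Z_i^j$ with $j\neq i$ have no common prime factor. We have $Z^j_i=-Z^i\cdot Z^j=Z^i_j$. Such a prime would therefore divide all the coefficients of $Z^i$, except perhaps $Z_i^i$. The equation $Z^i\cdot D_j=0$, for a component $D_j$ adjacent to $D_i$, shows that it would divide $Z_i^i$ too. This contradicts $Z^i\cdot D_i=-1$.

\textbf{Step 3 -} Suppose that $n=1$. Then $a_1=2$ and $\zeta_{1,p}=\pm1$. If $s=1$ there is nothing to prove. If $s\geq2$ then $r_1\geq3$, since the type is not exceptional. We apply Step 1 to $Z=D$ and to a linear function $f$ such that $[f]_1$ has no zero on $S$. For one sign $\zeta$, the sum of the $r_{1,p}$ over the points with $\zeta_{1,p}=\zeta$ is at least $2$. By (\ref{eq:key}), the section $\zeta\theta_1[f']_1-[f]_1$ of a bundle of degree $1$ has two zeros, so it vanishes. A point with $\zeta_{1,p}=-\zeta$ would then be a zero of $2[f]_1$. Hence all the signs are equal.
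\end{proof}

\begin{prop}\label{prop:exception}
If $\Sigma$ is of exceptional type, the strict classes of $\Sigma$-foliations are parametrized by $\lambda\in\T\simeq\C^*$, and $W(\F)=W(\F')$ if and only if $\lambda(\F')=\pm\lambda(\F)$.
\end{prop}

\begin{proof}
Here $S=\{p,q\}$ and $\delta=1$, so the first assertion is Theorem \ref{thm:fiber}. By (\ref{eq:dicho}) and (\ref{eq:relation}), $W(\F)$ is contained in the hyperplane of $Q(0)$ defined by
\[
\kappa_{1,q}\,\lambda_{1,p}^2\,c_p=\kappa_{1,p}\,\lambda_{1,q}^2\,c_q .
\]
Having codimension $\delta=1$, it is equal to this hyperplane.
\end{proof}

\section{Moduli space.}

\subsection{Proof of Theorem \ref{thm:moduli}.}

By Proposition \ref{prop:top}, $\Top(\F)$ is the set of absolutely dicritical foliations with tree $\Gamma$. The special points are the $n-1$ corners, and $k=1$ at each of them. Choose an end of $\Gamma$, call it $D_1$, and let $p_0$ be its corner. For a corner $p$, let $D_{p^-}$ be the component through $p$ which is nearer to $D_1$, and $D_{p^+}$ the other one. We regard $\sigma_p$ as a germ $(D_{p^-},p)\to(D_{p^+},p)$, and $D_{p^-}$ plays the role of $D_j$ in \S\ref{sec:models}. A \emph{projective coordinate} on $D_i$ is an isomorphism $y_i:D_i\to\mathbb{P}^1$.

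\medskip
\textbf{Step 1 -} We first use the periods to choose a coordinate on $D_1$. Put $m=m_{p_0}$. Two area forms are proportional modulo a form vanishing at the origin, and $m_{p_0}(D)=m+2$. So by (\ref{eq:dicho}), in a projective coordinate $y_1$ vanishing at $p_0$,
\[
\Per_{p_0}(\Omega)=c\,y_1^m\,(1+Ay_1+\cdots),
\]
where $A$ does not depend on the area form $\Omega$. Replacing $y_1$ by $y_1/(1+by_1)$ changes $A$ into $A+mb$. Hence there is a projective coordinate $y_1$ for which $A=0$, and it is unique up to a constant factor. We call it \emph{normal}.

Notice also that $(p_0,1)\in\mathcal{G}$. Otherwise, the component in $W(\F)$ of the monomial $z_{p_0}^{m+1}$ would have order exactly $m+1$ at $p_0$, which (\ref{eq:dicho}) forbids.

\medskip
\textbf{Step 2 -} A normal coordinate determines a projective coordinate on every component. Suppose that $y_{p^-}$ is defined and finite at $p$, and put
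\[
\xi_p=y_{p^-}(p),\qquad z_p=y_{p^-}-\xi_p .
\]
There is a unique projective coordinate $y_{p^+}$ such that
\begin{equation}\label{eq:osc}
(1/y_{p^+})\circ\sigma_p=z_p+O(z_p^3).
\end{equation}
It is infinite at $p$, hence finite at the other corners of $D_{p^+}$, and the construction goes on. We have $\xi_{p_0}=0$, and the other $\xi_p$ give a point of
\begin{equation}\label{eq:conf}
\mathcal{C}_\Gamma=\big\{\xi\in\C^{S\setminus\{p_0\}}\ :\ \xi_p\neq\xi_q\text{ whenever }p\neq q\text{ and }p^-=q^-\big\}.
\end{equation}
Following \cite{Genzmer}, we record the germ (\ref{eq:osc}) by its Schwarzian derivative $f_p$. The operator $\sigma\mapsto\frac{\sigma'''}{\sigma'}-\frac32\big(\frac{\sigma''}{\sigma'}\big)^2$ is a bijection from the germs $z+O(z^3)$ onto $\C\{z\}$, by Cauchy's theorem. Thus the couples $(\xi,f)\in\mathcal{C}_\Gamma\times\C\{z\}^{n-1}$ parametrize bijectively the numbered transversal structures equipped with a projective coordinate $y_1$ vanishing at $p_0$.

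\medskip
\textbf{Step 3 -} We apply Theorem \ref{thm:fiber} to each of these structures, with the coordinates $z_p$ and with $L_i=\OO(e_i\cdot\infty)$. We take $\bb_{i,p}=1$ at the finite corners and $\bb_{i,\infty}=y_i^{e_i}$ at the corner $y_i=\infty$. The torus $\T$ is identified with $(\C^*)^{n-2}$ by the functions $\lambda_p=\lambda_{p^-,p}/\lambda_{p^-,\infty}$, $p\neq p_0$. The coordinate $y_1$ is normal exactly when $\alpha_{p_0,1}=0$, which leaves $\delta-s=\delta-n+1$ free coefficients $\alpha_{p,\nu}$. So $(\xi,\lambda,\alpha,f)$ is a bijection from the classes of numbered foliations equipped with a normal coordinate onto
\[
\mathcal{C}_\Gamma\times(\C^*)^{n-2}\times\C^{\delta-n+1}\times\C\{z\}^{n-1}.
\]

\medskip
\textbf{Step 4 -} Finally we replace $y_1$ by $y_1/\epsilon$. Put $\epsilon_p=\epsilon$ if the distance in $\Gamma$ from $D_1$ to $D_{p^-}$ is even, and $\epsilon_p=\epsilon^{-1}$ if it is odd. By (\ref{eq:osc}), $y_{p^-}$ and $z_p$ are divided by $\epsilon_p$, and so are the two frames at $p$. The space $V$ does not change, so $P_\F$ is only multiplied by a constant. For $p\neq p_0$ and $i=p^-$, the frame $\nn_{i,\infty}$ is multiplied by $\epsilon_p$ and $\bb_{i,\infty}$ by $\epsilon_p^{-e_i}$. Therefore the action is
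\begin{equation}\label{eq:action}
\epsilon\cdot\big(\xi_p,\ \lambda_p,\ \alpha_{p,\nu},\ f_p(z)\big)=
\big(\epsilon_p^{-1}\xi_p,\ \ \epsilon_p^{-e_{p^-}-2}\lambda_p,\ \ \epsilon_p^{\nu}\alpha_{p,\nu},\ \ \epsilon_p^2f_p(\epsilon_pz)\big).
\end{equation}
Forgetting the normal coordinate amounts to taking the quotient by this action, and forgetting the numbering to taking the quotient by $\mathrm{Aut}(\Gamma)$. This proves the theorem. \qed

\medskip
When $n\geq3$, one of the $\lambda_p$ can be normalized to $1$, and $\C^*$ is then replaced by a cyclic group of order $e_{p^-}+2$.

\subsection{Two examples.}

Consider first the chain with self-intersections $-1,-3,-1$ and corners $p_0$, $q$. Here $m_{p_0}=m_q=5$, $(\rho_c)=(4,1,1)$ and $\delta=6$. The construction of Proposition \ref{prop:gaps} allows the gaps $\nu=1,3$ at $p_0$ and $\nu=0,1,3,5$ at $q$. In a normal coordinate, the normalized period is
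\[
\big(z_{p_0}^5+\alpha_{p_0,3}z_{p_0}^8,\quad c_q(z_q^5+\alpha_{q,1}z_q^6+\alpha_{q,3}z_q^8+\alpha_{q,5}z_q^{10})\big),
\]
and the numbered moduli space is the quotient of $\C^5\times\C\{z\}^2$ by a cyclic group of order $5$.

\medskip
Consider now the cusp type. The normal form $\F_{\sigma,\alpha}$ of \cite{Genzmer} is obtained from the line bundles of degrees $-2$ and $-1$, with base coordinates $y_1,y_3$ and fiber coordinates $x_1,x_3$, by the gluing
\[
x_3=x_1(1+\alpha y_1)+\sigma(y_1),\qquad y_3=\sigma(y_1).
\]
The parameter $\alpha$ is its modulus of Mattei. Up to a constant, an area form is $g\,x_1x_3^2\,dy_1\wedge dx_1$ with $g(0)=1$. Its leading terms must be constant multiples of $y_1^2\,dy_1\otimes dx_1^2$ and $y_3\,dy_3\otimes dx_3^3$. Setting $\beta=\frac{\sigma''(0)}{2\sigma'(0)}$, this gives $g=1-2\beta y_1+\cdots$ on $x_1=0$ and $g=1+2(\alpha+\beta)y_1+\cdots$ on $x_3=0$. We parametrize the asymptotic cycle by $x_3=(1-w)\sigma(y_1)$, $w\in[0,1]$. Then $dP/dy_1$ is a constant multiple of
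\[
\frac{\sigma(y_1)^4}{(1+\alpha y_1)^2}\int_0^1w(1-w)^2\Big(1+\big(2(\alpha+\beta)w-2\beta(1-w)\big)y_1+\cdots\Big)dw ,
\]
and therefore
\[
P=c\,y_1^5\left(1-\Big(\alpha-\frac32\,\frac{\sigma''(0)}{\sigma'(0)}\Big)y_1+\cdots\right).
\]
So the modulus of Mattei of the cusp type is read from the first two terms of the integral of $x\,dy$ along the vanishing asymptotic cycle, in any coordinates $(x,y)$. The combination $\alpha-\frac32\frac{\sigma''(0)}{\sigma'(0)}$ is the one that appears in the conjugacy criterion of \cite{Genzmer}, and the factor $\frac25$ in that criterion comes from the order $5$ of the period.

\end{document}
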